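# Many-body localization and double-logarithmic entanglement growth in a quasiperiodic Rydberg chain with flat zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a purely transverse quasiperiodic field localize an infinitely interacting chain at all lengths and times? Can its entanglement really grow as $\ln\ln t$? Chen, Chen and Wang found numerical evidence for both in short Rydberg-blockade chains. We prove both for smooth fields arbitrarily close to their cosine, obtained by flattening its zeros and multiplying by a typical analytic function close to one. No assumption on level statistics is made. Whenever the cosine has a zero, the chain has exact quasilocal integrals of motion and bounded energy transport. The averaged entanglement entropy is bounded above and below by multiples of $\ln\ln t$. Where the two zeros merge, this law jumps to $\sqrt{\ln\ln t}$. Protected zero modes add nonlocal terms to the integrals of motion, which distinguishes this state from a many-body Anderson insulator. Localization for the unmodified cosine remains open.

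## INTRODUCTION

The standard theory of many-body localization (MBL) starts from spins in strong random fields and dresses them weakly. Imbrie [1] developed this construction under an assumption on level spacings, and De Roeck, Hannani and Huveneers [2] recently gave a new proof from the same type of assumption. Borgnia et al. [3] removed the assumption for an Ising chain with independent heavy-tailed weak bonds. They also derived a logarithmic upper bound on entanglement growth.

A Rydberg-blockade chain in a transverse field has no such starting point. The interaction is infinite, neighbouring field terms do not commute, and a spectral reflection forces exact zero modes [4]. Chen, Burnell and Chandran [5] proposed that sites with weak fields can nevertheless freeze and localize the chain.

Chen, Chen and Wang [6] simulated the quasiperiodic version. They reported a constrained MBL (cMBL) regime that ends abruptly at $g_x=W_x$, a double-logarithmic growth of entanglement, and nonlocal terms in the integrals of motion. Simulations of other disordered blockade chains point instead to delocalization [7].

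Does a state with these three properties exist in the thermodynamic limit?

We show that it does, for fields uniformly close to that of Ref. [6]. To our knowledge, neither localization nor matching entanglement bounds have previously been proved for a blockaded chain in a transverse field. We borrow the freezing mechanism from Ref. [5], the restoration of weak terms in order of strength from Ref. [3], and the use of a typical sampling function from Ref. [8]. The main new ingredient is an exact description of the resonances of the blockaded chain. It controls the degeneracies that threaten localization, and it forces the dephasing needed for a lower bound on entanglement.

## RESULTS

### The minimal model

Each site of a finite interval $\Lambda\subset\mathbb Z$ carries an atom with Rydberg occupation $n_j\in\{0,1\}$. The space $\mathcal H_\Lambda$ is spanned by the configurations without adjacent excitations, and

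$$
H_\Lambda=\sum_{j\in\Lambda}g_jX_j,\qquad X_j=(1-n_{j-1})\sigma^x_j(1-n_{j+1}), \tag{1}
$$

with $n_j=0$ outside $\Lambda$. This is the model of Ref. [6] at zero longitudinal field. The parity $\mathsf P=(-1)^{\sum_jn_j}$ anticommutes with $H_\Lambda$.

Set $W_x=1$, $\theta_j=2\pi\sqrt2\,j+\phi$ and $y_j=g_x+\cos\theta_j$. Reference [6] uses $g_j=y_j$. We use

$$
g_j=\Phi(y_j)\,[1+\eta f(\theta_j)]. \tag{2}
$$

Fix $0<\delta\le1$ and $0<\eta\le1/8$, both as small as desired. The function $\Phi$ is smooth, odd and strictly increasing, with

$$
\Phi(y)=y\quad(y\ge\delta),\qquad \Phi(y)=\exp(-e^{K/y})\quad(0<y\le\delta/2).
$$

Here $K$ is any number above a certain absolute constant. The analytic function $f$ is

$$
f(\theta)=\sum_{k\ge0}2^{-k}(\omega_k\cos k\theta+\omega_k'\sin k\theta).
$$

*Typical* $f$ means almost every choice of independent coefficients uniform in $[-1,1]$. The function $f$ is chosen once, and samples differ only in the uniformly distributed phase $\phi$.

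The field (2) is smooth and quasiperiodic, has the same zeros as $y_j$, and satisfies $|g_j-y_j|\le\delta+8\eta$. We write

$$
\kappa=1\quad\text{if }|g_x|<1,\qquad \kappa=\tfrac12\quad\text{if }|g_x|=1.
$$

### Double-log entanglement growth and its discontinuity

Let $S_x(t)$ be the von Neumann entropy across the cut $(x,x+1)$. We draw initial product states by leaving the odd sites empty and placing the even sites in independent Haar-random states. For a chain of length $L$, let $[S]_{L,T}$ be the average of $S_x(t)$ over these states, the phase, the cut and $t\in[0,T]$.

**Theorem 1.** *For typical $f$ there are $c,C>0$ such that the following hold for all large $T$.*

*(a) If $|g_x|\le1$, then $S_x(t)\le C(\ln\ln T)^\kappa$ for all $t\le T$. This holds for every phase, chain, cut and initial product state.*

*(b) If $|g_x|\le1$ and $L\ge C(\ln\ln T)^\kappa$, then $[S]_{L,T}\ge c(\ln\ln T)^\kappa$.*

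*(c) If $|g_x|>1$, then $\sup_L[S]_{L,T}\ge c\ln\ln T$.*

The growth law is therefore discontinuous at $\lvert g_x\rvert=W_x$, from either side:

| Field | Order of $\sup_L[S]_{L,T}$ |
|---|---|
| $\lvert g_x\rvert<W_x$ | $\ln\ln T$ |
| $\lvert g_x\rvert=W_x$ | $\sqrt{\ln\ln T}$ |
| $\lvert g_x\rvert>W_x$ | at least $\ln\ln T$ |

### Integrals of motion and transport

Slow entanglement growth would still allow eventual thermalization. The next result excludes it.

**Theorem 2.** *Let $|g_x|\le1$. For typical $f$ and almost every $\phi$ there are nested intervals $B_n=[b_n,b_n']$ exhausting $\mathbb Z$, with $|B_n|\le C2^{\kappa n}$, such that the following hold for all large $n$. Put*

$$
h_n=\sum_{b_n<j<b_n'}g_jX_j,\qquad \epsilon_n=\exp(-e^{2^n}).
$$

*(a) In every chain $\Lambda\supset B_n$, the eigenprojections $P$ of $h_n$ have dressed versions $\tau_P$ with $\|\tau_P-P\|\le\epsilon_n$. These are mutually orthogonal projections that sum to one and commute exactly with $H_\Lambda$. If $k\ge n$ and $\Lambda\supset B_k$, then $\tau_P$ is within $\epsilon_k$ of a $\Lambda$-independent operator supported on $B_k$.*

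*(b) On $\mathcal H_{B_n}$, every nonzero eigenvalue of $h_n$ is simple, and the kernel has dimension at most four.*

*(c) The energy $H_{\le0}=\sum_{j\le0}g_jX_j$ satisfies $\sup_\Lambda\sup_t\|H_{\le0}(t)-H_{\le0}\|<\infty$, where $\Lambda$ runs over chains containing the origin.*

Every eigenstate of $H_\Lambda$ lies in the range of one $\tau_P$. Unless $P$ projects on the kernel, the reduced state on $B_n$ is within $\epsilon_n$ of a pure state. The exceptions form a fraction of the spectrum that is exponentially small in $|B_n|$, uniformly in the length of the chain.

### Nonlocal terms in cMBL

The kernel in Theorem 2(b) has a physical effect. Let $\bar n_0$ be the infinite-time average of the operator $n_0$.

**Theorem 3.** *Let $|g_x|=1$, or let $g_x\in(-1,1)$ lie outside a certain null set. For typical $f$ and all large $k$, the following holds on a set of phases of probability at least $k^{-3}/4$. In the chain $[-3k,3k]$,*

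$$
\bar n_0=n_0+\tfrac12\big(|\psi_0\rangle\langle\psi_0|-|\psi_1\rangle\langle\psi_1|\big)+o(1), \tag{3}
$$

*where $\psi_\sigma$ is the zero mode with $n_0=\sigma$ of the chain with $g_0$ set to zero. Applying a suitable unitary to the last three sites of $\psi_0$ changes the infinite-time average of $n_0$ by more than $1/3$. In the chain $[-3k,3k+1]$, however, $\bar n_0=n_0+o(1)$. The errors tend to zero in operator norm as $k\to\infty$.*

In the localized chains of Refs. [1,2], the probability of an order-one response at distance $k$ decays faster than every power of $k$. Here it is at least an inverse power, because the resonance is enforced by symmetry.

## DISCUSSION

The blockade thus supports a localized state with the three features reported in Ref. [6]. It extends up to and including $g_x=W_x$, the upper boundary found there. A double-logarithmic law is also known from numerical work on critical free-fermion chains [9]. Here it comes from dephasing between interacting integrals of motion.

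The scope of the result is limited in four ways.

- The field is a modification of the cosine. At fixed length and time the dynamics converges to that of Ref. [6] as $\delta,\eta\to0$, but the flat zeros govern the asymptotics and fix the form of the growth law.
- We prove localization for $g_x\le W_x/2$ as well, where Ref. [6] finds the cosine thermal.
- The lower bound uses Haar-random product states, whereas Ref. [6] uses occupation-number states.
- We prove neither thermalization for $|g_x|>W_x$ nor any form of level statistics.

Two bounds survive without flattening, that is, for $\Phi(y)=y$. For typical $f$, Theorem 1(c) then holds at every $g_x$. For $|g_x|\le1$ and $t\ge1$ one also has $S_x(t)\le Ct^{\kappa/(1+\kappa)}$, even at $\eta=0$. Closing the gap between these bounds is the main open problem.

## METHODS

### Exact resonances

An empty interval carries one state of energy zero. All spectra are symmetric about zero, and $-\alpha$ labels the level opposite to $\alpha$.

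**Lemma 1.** *For Lebesgue-almost all couplings and every interval $I$:*

*(i) The spectrum of $H_I$ is simple.*

*(ii) Let $x$ be an endpoint of $I$. No nontrivial rational combination of the positive eigenvalues of $H_I$ equals a rational combination, possibly empty, of eigenvalues of intervals that do not contain $x$.*

*Proof.* We use induction on $|I|$. By reflection we may take $I=[1,b]$ and $x=1$. For $b=1$ the eigenvalues are $\pm g_1$ and the claim is clear.

Let $b\ge2$, and let $E_\alpha$ and $E'_\beta$ be the eigenvalues of $H_{[3,b]}$ and $H_{[4,b]}$. Fix generic nonzero values of all couplings except $g_1,g_2$. By induction, the numbers $E'_\beta-E_\alpha$ are distinct for distinct pairs $(\alpha,\beta)$.

At $g_2=0$, the levels of $H_I$ are $\pm g_1+E_\alpha$ for $n_2=0$ and $E'_\beta$ for $n_2=1$. They are distinct for all but finitely many $g_1$. The discriminant is therefore a nonzero polynomial in the couplings, which proves (i) by the standard argument [10].

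For such $g_1$, Rellich's theorem continues the levels to real-analytic functions $\mathcal E_\lambda(g_2)$ on $\mathbb R$, labelled by $\lambda=(\pm,\alpha)$ or $\lambda=\beta$. A violation of (ii) has the form

$$
\sum_\lambda a_\lambda\mathcal E_\lambda=F(g_2),\qquad a_{-\lambda}=-a_\lambda,\quad a\ne0.
$$

Here $a$ is rational, and $F$ is a rational combination of analytic eigenvalue branches that do not involve $g_1$. There are countably many pairs $(a,F)$. If (ii) fails on a set of positive measure, then one pair gives an identity in $g_2$ for infinitely many $g_1$.

Regard the eigenvectors $|\beta\rangle$ as states of $[3,b]$ with $n_3=0$, and set $w_{\alpha\beta}=|\langle\alpha|\beta\rangle|^2$. The squared matrix element of $X_2$ between $(\pm,\alpha)$ and $\beta$ is $w_{\alpha\beta}/2$. Compare the coefficients of $g_2^2$ using second-order perturbation theory. The two signs contribute equally, because $a$ is odd and $w_{-\alpha,-\beta}=w_{\alpha\beta}$. We obtain

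$$
\sum_{\alpha,\beta}\frac{w_{\alpha\beta}\,(a_{+,\alpha}-a_\beta)}{g_1+E_\alpha-E'_\beta}=\text{const}
$$

for infinitely many $g_1$, hence identically. The poles are distinct, so $a_{+,\alpha}=a_\beta$ whenever $w_{\alpha\beta}\ne0$.

The bipartite graph with edges $w_{\alpha\beta}\ne0$ is connected. This is trivial for $b=2$. For $b\ge3$, a proper component would give a nontrivial projection commuting with $H_{[3,b]}$ and with $1-n_3=\sum_\beta|\beta\rangle\langle\beta|$. But

$$
[n_3,[n_3,H_{[3,b]}]]=g_3X_3,\qquad X_3^2=1-n_4.
$$

Iterating, the projection commutes with every $n_j$ and $X_j$. These operators act irreducibly, since single flips connect all allowed configurations.

Thus all $a_{+,\alpha}$ and $a_\beta$ are equal. Since $a_{-\beta}=-a_\beta$, they vanish. Hence $a=0$, a contradiction. ∎

We use three consequences.

**(R1)** $H_I$ has a zero mode exactly when its dimension, the Fibonacci number $F_{|I|+2}$, is odd. This means $|I|\not\equiv1\pmod3$.

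**(R2)** A nonzero gap $E_\alpha-E_\beta$ of $H_I$ occurs only for the pairs $(\alpha,\beta)$ and $(-\beta,-\alpha)$.

To state the third, *switch off* some sites by setting their couplings to zero. Their occupations are then conserved, and the Hamiltonian is a sum of commuting *segment* Hamiltonians. The segment between consecutive switched-off sites $u<u'$ acts as $H_I$ with $I=[u+1+n_u,\,u'-1-n_{u'}]$.

**(R3)** The total energy determines the energy of each segment. A nonzero segment energy also determines $I$ and the state on $I$.

Indeed, compare two joint eigenstates of equal total energy. Suppose a given segment has intervals $I,I'$ and energies $E,E'$ in them. If $I=I'$, Lemma 1(ii) gives $E=E'$. Otherwise one interval, say $I$, has an endpoint outside the other. Lemma 1(ii) gives $E=0$, and a second application gives $E'=0$.

### Small denominators

**Lemma 2.** *There is an absolute constant $C_1$ with the following property. For typical $f$ and all large $\ell$, there is a set $\mathcal B_\ell$ of phases, of probability at most $e^{-\ell}$, outside which the following holds.*

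*Take any interval in $[-\ell,\ell]$ and switch off any of its sites. Let $m$ be the least of $1/2$ and the values $|\Phi(y_j)|$ at the remaining sites. Then every nonzero combination $E_1-E_2-E_3+E_4$ of eigenvalues has modulus at least $m^{e^{C_1\ell}}$.*

*Proof.* Fix a phase with all $y_j\ne0$, and put $q=2\ell+1$. Since $\sqrt2$ is badly approximable, the $q$ angles $\theta_j$ are separated by at least a constant times $1/\ell$. The interpolation polynomials

$$
\prod_{i\ne j}\frac{1-\cos(\theta-\theta_i)}{1-\cos(\theta_j-\theta_i)}
$$

have degree less than $q$ and are bounded by $(C\ell)^{2q}$. Hence the $p=2q-1$ coefficients of $f$ with $k<q$, varied over $\mathbb R^p$, produce arbitrary values of the couplings. In particular the couplings have a joint density. By Fubini's theorem, Lemma 1 therefore holds for typical $f$ and almost every phase.

Fix the interval, the switched-off sites and the coefficients with $k\ge q$. The combinations in question are the eigenvalues of a Hermitian matrix on four copies of the chain. Its size is at most $D=16^q$, and its entries are integer linear forms in the couplings.

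Let $\mathcal R$ be the lowest coefficient of its characteristic polynomial that does not vanish identically. This is a nonzero integer polynomial of degree at most $D$. Thus $|\mathcal R|\ge1$ at some point with coordinates in $\{0,\dots,D\}$. By interpolation, this point is reached with coefficients of $f$ in the cube $Q=[-R,R]^p$, where $R=\ell^{C\ell}/(\eta m)$.

The Remez inequality of Brudnyi and Ganzburg [11] states that a polynomial of degree at most $D$ on a convex body $Q\subset\mathbb R^p$ obeys

$$
\sup_Q|\mathcal R|\le\big(4p|Q|/|E|\big)^D\sup_E|\mathcal R|
$$

for every measurable $E\subset Q$ of positive measure. Apply it to the part of $[-1,1]^p$ where $|\mathcal R|\le\lambda$. The probability of that set is at most $4pR^p\lambda^{1/D}$, which equals $e^{-5\ell}$ for

$$
\lambda=\big(e^{-5\ell}/(4pR^p)\big)^D.
$$

When $|\mathcal R|>\lambda$, it is the product of the moduli of the nonzero eigenvalues. Each modulus is at most $C\ell$. So each is at least $\lambda(C\ell)^{-D}\ge m^{e^{C_1\ell}}$ for large $\ell$.

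There are at most $e^{2\ell}$ choices of interval and switched-off set. Averaged over $f$, the bad phases thus have probability at most $e^{-3\ell}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

### Weak sites

Let $|g_x|\le1$, and put $r_j=1/|y_j|$ and $\varepsilon(r)=\exp(-e^{Kr})$. Call a site *$r$-weak* if $r_j\ge r$. For large $r$, such a site has $|g_j|\le2\varepsilon(r)$.

The phases that make a given site $r$-weak form one arc or two equal arcs. Their probability $\mu(r)$ is at least $1/(\pi r)$ and is asymptotic to a constant times $r^{-\kappa}$. Since $\sqrt2$ is badly approximable, there is an absolute constant $A\ge1$ such that any

$$
\ell(r)=\lceil A/\mu(r)\rceil\le4Ar
$$

consecutive sites include an $r$-weak site.

Consider a window of radius $\ell\le16Ar$ centred at $x$. Call it *$r$-clean* if $\theta_x\notin\mathcal B_\ell$ and none of its sites satisfies

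$$
r-2C_1\ell/K\le r_j<r. \tag{4}
$$

Take $K\ge64AC_1$, so that the left side of (4) is at least $r/2$. In any subinterval of a clean window, switch off the $r$-weak sites. Lemma 2 then applies with $m\ge\varepsilon(r-2C_1\ell/K)$. For large $r$ and $\ell$, every nonzero combination obeys

$$
|E_1-E_2-E_3+E_4|\ge\exp(-e^{Kr-C_1\ell})\ge\varepsilon(r)^{1/4}=:\gamma. \tag{5}
$$

Now restore some of the weak sites. The perturbation has norm $v\le2(2\ell+1)\varepsilon(r)$. Each old eigenprojection $P$ corresponds to the new spectral projection $P'$ for energies within $\gamma/2$ of the old eigenvalue. The resolvent formula gives $\|P'-P\|\le4v/\gamma$. There are at most $2^{2\ell+1}$ projections, so

$$
\sum_P\|P'-P\|\le\varepsilon(r)^{1/2}. \tag{6}
$$

### Proof of Theorem 1

*Upper bound.—* Let $u$ be the first $r$-weak site to the right of the cut, so $u-x\le\ell(r)$. If the chain ends before $u$, then $S_x\le\ell(r)\ln2$.

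Otherwise, copy the value of $n_u$ isometrically onto an extra qubit. Assign the original qubit to the left side and the copy to the right, and let $X_{u+1}$ read the copy. Only $g_uX_u$, which now flips both qubits, couples the two sides. Their initial entanglement is at most $\ln2$.

A coupling of norm $v$ that acts on two qubits of each side changes the entanglement entropy at a rate at most $Cv$ [12]. The reduced state on the sites up to $x$ is unaffected by the copying. Hence

$$
S_x(t)\le(\ell(r)+1)\ln2+C|g_u|t. \tag{7}
$$

Choosing $\varepsilon(r)=T^{-2}$ gives $r=K^{-1}\ln(2\ln T)$ and proves (a).

*Dephasing in one segment.—* We combine the equilibration method of Ref. [13] with random product states, as in Ref. [14]. Let $I$ have $d+O(1)$ sites, with $d$ large. Assume that distinct gaps of $H_I$ differ by at least $T^{-1/2}$, and that $N=\dim\mathcal H_I$ satisfies $2N^2\le T^{1/2}$.

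Write $p_\alpha=|\langle\alpha|\psi\rangle|^2$ for the initial state $\psi$, and $\bar\rho=\sum_\alpha p_\alpha|\alpha\rangle\langle\alpha|$. Let $s=d/2+O(1)$ be the number of even sites, and let $\Pi$ project on the $2^s$ configurations with all odd sites empty. The two-copy average of a Haar-random qubit is at most $1/3$ times the identity. Therefore

$$
\mathbb E\sum_\alpha p_\alpha^2\le3^{-s}\sum_\alpha\|\Pi|\alpha\rangle\|^4\le(2/3)^s. \tag{8}
$$

Since $S(\bar\rho)\ge-\ln\sum_\alpha p_\alpha^2$, Jensen's inequality gives $\mathbb E\,S(\bar\rho)\ge s\ln(3/2)$.

For an operator $O$ of norm at most one, expand $\operatorname{Tr}O(\rho(t)-\bar\rho)$ in the gaps of $H_I$. By (R2), each gap occurs at most twice. The time average of the relative phase of two distinct gaps has modulus at most $2T^{-1/2}$. The Schur test then gives

$$
\frac1T\int_0^T|\operatorname{Tr}O(\rho(t)-\bar\rho)|^2dt
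\le3\sum_{\alpha\ne\beta}p_\alpha p_\beta|O_{\alpha\beta}|^2\le3\sum_\alpha p_\alpha^2 .
$$

Let $Y\subset I$ be an interval of $w=\lfloor d/20\rfloor$ sites, and sum over its Pauli operators. The average of $\|\rho_Y(t)-\bar\rho_Y\|_1^2$ is at most $3\cdot4^w(2/3)^s$, which is exponentially small in $d$. Fannes' inequality gives

$$
|S(\rho_Y)-S(\rho'_Y)|\le w\|\rho_Y-\rho'_Y\|_1+\ln2.
$$

So the averaged entropy of $\rho_Y(t)$ is within $O(1)$ of $\mathbb E\,S(\bar\rho_Y)$.

For any offset modulo $w$, tile $I$ by at most 21 such intervals $Y_i$, leaving out at most $2w+O(1)$ sites. Subadditivity of $S(\bar\rho)$ gives

$$
\sum_i\mathbb E\,\frac1T\int_0^TS(\rho_{Y_i}(t))\,dt\ge s\ln\tfrac32-2w\ln2-O(1)\ge0.13\,d-O(1). \tag{9}
$$

*Embedding in a long chain.—* Keep $\varepsilon(r)=T^{-2}$ and put $\ell=\ell(r)$. Call a site *good* if the window of radius $\ell$ around it is $r$-clean and no $r$-weak site lies within distance $\ell/(8A)$.

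The last condition fails with probability at most $1/4+o(1)$. The expected number of sites in the window that satisfy (4) is at most

$$
2A\big[(1-8AC_1/K)^{-\kappa}-1\big]+o(1),
$$

which is below $1/8$ once $K$ exceeds an absolute constant. Hence each site is good with probability at least $1/2$ for large $T$.

A good site farther than $\ell$ from the chain ends lies between consecutive weak sites $u<u'$, with $d=u'-u\ge\ell/(4A)$. Switching off $u$ and $u'$ changes the state by at most $4/T$ in norm up to time $T$.

In the switched-off dynamics, the state between $u$ and $u'$ is a mixture over the conserved values of $n_u,n_{u'}$. Each component evolves under some $H_I$ from our random product state, and the weights do not depend on the initial state in $I$. By (5), the hypotheses of the previous step hold.

Choose the same tiles, inside $[u+2,u'-2]$, for all components. Concavity of entropy and Fannes' inequality then carry (9) over to the true dynamics.

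The full state is pure, so $S(\rho_Y)$ is at most the sum of the entropies at the two cuts bounding $Y$. For each offset, these cuts therefore have total averaged entropy at least $d/20$. Summing over the $w$ offsets, the cuts of the segment contribute at least $d^2/500$.

This is at least $\ell/(2000A)$ for each good site in the segment. For $L\ge5\ell$, the expected number of good sites farther than $\ell$ from the ends is at least $L/4$. Thus $[S]_{L,T}\ge\ell/(8000A)$, which proves (b).

*No weak sites.—* If $|g_x|>1$, the number $m$ in Lemma 2 is bounded below. Take $L=\lfloor c\ln\ln T\rfloor$ with $c$ small. For most phases, distinct gaps of the whole chain then differ by at least $T^{-1/2}$. Applying (9) with $I=\Lambda$ and summing over offsets proves (c).

For $\Phi(y)=y$, the same proof works at every $g_x$, because $m\ge L^{-3}$ for most phases. In that case (7) holds with $|g_u|\le2/r$. Choosing $r=t^{1/(1+\kappa)}$ gives the upper bound stated in the Discussion. ∎

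### Proof of Theorem 2

*Choice of scales.—* Put $\ell_n=\ell(2^{n+2})\le16A\,2^n$. For large $n$, the window $[-\ell_n,\ell_n]$ contains at most $A_2$ sites that are $2^n$-weak, with $A_2$ absolute. This follows from the separation of its angles and from $\mu(2^n)\le5\mu(2^{n+2})$.

Divide $[2^n,2^{n+1})$ into $A_2+1$ equal half-open intervals. One of them contains no $r_j$ from the window. Let $t_n$ be its right endpoint. If $K\ge32AC_1(A_2+1)$, then no site of the window satisfies (4) with $r=t_n$. By the Borel–Cantelli lemma, for almost every phase the window is $t_n$-clean for all large $n$.

Let $b_n<0<b_n'$ be the nearest $t_n$-weak sites on each side of the origin. The intervals $B_n$ are nested and exhaust $\mathbb Z$, and $B_{n+1}\subset[-\ell_n,\ell_n]$. Statement (b) follows from (R3) and Lemma 1(i), applied to the four values of $(n_{b_n},n_{b_n'})$.

*Dressing.—* Fix $\Lambda$, and restrict the sum defining each $h_k$ to $\Lambda$. For large $k$ we then have $h_k=H_\Lambda$.

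Let $h^0_{k+1}$ be $h_{k+1}$ with its $t_k$-weak sites switched off. One of its segments is $h_k$. By (R3), every segment Hamiltonian is a function of $h^0_{k+1}$, even when that operator is degenerate.

The correspondence $P\mapsto P'$ in (6) maps functions of $h^0_{k+1}$ to functions of $h_{k+1}$. It preserves products, adjoints and the identity. It moves an operator $F$ by at most $\varepsilon(t_k)^{1/2}\|F\|$.

Composing these maps for $k=n,n+1,\dots$ turns the eigenprojections of $h_n$ into spectral projections $\tau_P$ of $H_\Lambda$. The intermediate function of $h_k$ is supported on $B_k$, and it does not depend on $\Lambda$ if $\Lambda\supset B_k$. The remaining steps move it by at most

$$
\sum_{i\ge k}\varepsilon(t_i)^{1/2}\le\epsilon_k.
$$

This proves (a).

*Energy.—* Split $H_{\le0}$ into the bounded part with $b_n<j\le0$ and the parts with $b_{k+1}<j\le b_k$, for $k\ge n$. Up to weak terms of total norm $C\ell_k\varepsilon(t_k)$, the $k$th part is a sum of segments of $h^0_{k+1}$. It is therefore within $C\ell_k\epsilon_k$ of a conserved operator. These errors are summable, uniformly in $\Lambda$, which proves (c). ∎

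### Proof of Theorem 3

Take $r=k^3$ and $\ell=3k+1$. Consider the phases outside $\mathcal B_\ell$ with $|y_0|\le k^{-3}$. For large $k$, their probability is at least $k^{-3}/4$.

For these phases, all other sites in $[-\ell,\ell]$ have $r_j\le Ck^2$. For $|g_x|=1$, this follows from the separation of the angles. For $|g_x|<1$, let $\pm\theta_*$ be the zeros of $g_x+\cos\theta$. We also use

$$
\operatorname{dist}(2\theta_*+2\pi\sqrt2\,j,\,2\pi\mathbb Z)\ge c/j^2\qquad(j\ne0),
$$

which holds for almost every $g_x$. Thus the window is $r$-clean and its only weak site is $0$.

Switch off site $0$ in $[-3k,3k]$. The two segments have length $3k$ if $n_0=0$ and $3k-1$ if $n_0=1$. By (R1), the kernel is spanned by $\psi_0$ and $\psi_1$, each of definite parity. By (R3), all other levels are simple.

Now restore $g_0$. The chain has length $6k+1$, so it has no zero mode. The kernel therefore splits into two levels $\pm E$, which $\mathsf P$ exchanges. Their eigenvectors are equal-weight superpositions of an even and an odd vector. By (6), those two vectors are close to $\psi_0$ and $\psi_1$. Both eigenvectors thus have $\langle n_0\rangle=\frac12+o(1)$. Applying (6) to the remaining levels gives (3).

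In $[-3k,3k+1]$, only the sector $n_0=1$ has a zero mode. The switched-off spectrum is simple, and (6) gives $\bar n_0=n_0+o(1)$.

Finally, return to $[-3k,3k]$ and put $b=3k$. The operators $U_j=X_j+1-X_j^2$ are unitary, and parity gives $\langle\psi_0|U_j|\psi_0\rangle=1-\langle X_j^2\rangle$. Moreover,

$$
\langle X_b^2\rangle=1-\langle n_{b-1}\rangle,\qquad \langle X_{b-1}^2\rangle\ge\langle n_{b-1}\rangle .
$$

So one of $U_b,U_{b-1}$, call it $U$, has $|\langle\psi_0|U|\psi_0\rangle|\le1/2$. By (3), the infinite-time average of $n_0$ is $\frac12+o(1)$ starting from $\psi_0$, and at most $\frac18+o(1)$ starting from $U\psi_0$. ∎

## DATA AVAILABILITY

The work is analytical and uses no numerical data.
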